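# Light bounded-degree spanners of unit ball graphs below log\* n rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein and Khodabandeh showed that a unit ball graph in a doubling metric has a $(1+\varepsilon)$-spanner of constant degree and lightness, computable in $O(\log^* n)$ rounds. We obtain the same guarantees, with certainty, from an algorithm in which every vertex halts after $O(1)$ rounds in expectation. The algorithm runs in CONGEST, and the only distances a vertex initially knows are the lengths of its own edges. We also determine what is achievable in a fixed number $T$ of LOCAL rounds. With $K=2+(\log^* n)/T$, the optimal maximum degree is $\Theta(\log K)$, with or without randomness. The optimal lightness is $\Theta(K)$ deterministically, and $\Theta(1)$ in expectation with randomness.

## 1. Introduction

### Setting

Let $V$ be a set of $n$ points in a metric space of doubling dimension at most $d$, a positive integer. Write $|uv|$ for distance and $B(v,r)=\{u\in V:|uv|\le r\}$. For $X\subseteq V$, let $G_r[X]$ be the weighted graph on $X$ joining points at distance at most $r$. The *unit ball graph* is $G=G_1[V]$. We assume it is connected; otherwise the results apply to each component.

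A *$t$-spanner* is a subgraph $H\subseteq G$ with $\operatorname{dist}_H(u,v)\le t|uv|$ for every edge $uv$ of $G$. Its *lightness* is its weight divided by the weight $W$ of a minimum spanning tree of $G$.

Vertices communicate over $G$ in synchronous rounds. They have distinct identifiers in $[n^\kappa]$ for a constant $\kappa$. A vertex initially knows $n,d,\varepsilon$, its identifier, and the identifiers of and distances to its neighbours. It has no coordinates, and its random bits are private. When it halts, it outputs its incident spanner edges.

In LOCAL, messages are unbounded. In CONGEST, they have $O(\log n)$ bits, and we assume that all distances are at least $n^{-\kappa}$. This holds under the usual convention that lengths are $O(\log n)$-bit fixed-point numbers.

We fix $0<\varepsilon\le1$. Hidden constants depend on $\varepsilon,d,\kappa$, and $\log$ is binary. Let $\operatorname{tow}(0)=1$ and $\operatorname{tow}(j+1)=2^{\operatorname{tow}(j)}$, so that $\log^*n$ is the least $j$ with $\operatorname{tow}(j)\ge n$.

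### Previous results

Damian, Pandit and Pemmaraju [3] computed a constant-degree $(1+\varepsilon)$-spanner in $O(\log^*n)$ LOCAL rounds, with lightness logarithmic in the aspect ratio. Eppstein and Khodabandeh [5] made the lightness constant. To my knowledge, theirs is the best previous result.

They also give an $O(\log^*n)$-round CONGEST version. In it, a vertex runs a centralized algorithm on its whole neighbourhood, so it must already know the distances *between* its neighbours. The CONGEST algorithm of Elkin, Filtser and Neiman [4] for general doubling graphs needs no such knowledge, but takes $(\sqrt n+\text{hop-diameter})\,n^{o(1)}$ rounds and gives lightness $O(\log n)$. Constant-round constructions are known for Euclidean inputs with coordinates, for example [12].

### New results

**Theorem 1.** There is a randomized CONGEST algorithm with the following properties.

1. It always outputs a $(1+\varepsilon)$-spanner with maximum degree $O(1)$ and lightness $O(1)$.
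2. It always halts within $O(\log^*n)$ rounds.
3. For a constant $a>0$, the halting time $T_v$ of each vertex satisfies $\Pr[T_v>s]\le1/\operatorname{tow}(\lfloor as\rfloor)$ for all $s\ge 0$. In particular, $\mathbb E\,T_v=O(1)$.

Properties 1 and 2 can also be achieved deterministically.

The lower bound on distances is used only to learn distances between neighbours (Lemma 6). It is unnecessary in LOCAL and in the setting of [5]. Theorem 1 therefore strengthens both the LOCAL and the CONGEST theorem of [5].

**Theorem 2.** Let $T\ge15$ and $K=2+(\log^*n)/T$. In $T$ LOCAL rounds:

* **(a)** A deterministic algorithm computes a $(1+\varepsilon)$-spanner with maximum degree $O(\log K)$ and lightness $O(K)$.
* **(b)** A randomized algorithm always achieves the guarantees of (a). In addition, its expected lightness is $O(1)$ and every vertex has expected degree $O(1)$.
* **(c)** If the metric space is a finite-dimensional normed space, (a) and (b) hold with maximum degree $O(1)$.

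Thus 15 rounds suffice for constant expected lightness with maximum degree $O(\log\log^*n)$, or with constant maximum degree in Euclidean space. The next theorem shows that these bounds are optimal, even if any constant stretch is allowed.

**Theorem 3.** For each $t\ge1$ there is $a>0$ such that (a) and (b) hold in LOCAL, with identifiers $1,\dots,n$, whenever $T\ge1$ and $k=\lfloor a(\log^*n)/T\rfloor\ge2$.

* **(a)** Every randomized $T$-round algorithm has an input in a space of doubling dimension 2 on which, with probability at least $1-e^{-n/(2\log^2n)}$, its output is not a $t$-spanner or has maximum degree at least $a\log k$.
* **(b)** Every deterministic $T$-round $t$-spanner algorithm has an input in the Euclidean plane on which its lightness is at least $k/48$.
* **(c)** Suppose a randomized LOCAL algorithm always outputs a $t$-spanner of maximum degree at most $\Delta$ in doubling dimension 2. There is an integer $b=b(t,\Delta)$ such that, for all integers $s\ge1$ and $n\ge\operatorname{tow}(bs)$, some vertex of some $n$-point input has $\Pr[T_v>s]\ge1/\operatorname{tow}(bs)$.

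So the worst-case time and the tower-type tail in Theorem 1 are both necessary.

As in [5], we take a union of centralized spanners built in overlapping balls. The main new steps are finding sparse centres in constant time (Section 3), learning the metric of a ball with short messages (Section 4), and controlling degree when symmetry is broken only at a small scale (Section 6).

## 2. Tools

A set is *$r$-separated* if its pairwise distances exceed $r$. A subset of $X$ is an *$r$-cover* of $X$ if every point of $X$ is within distance $r$ of it. An *$r$-net* is both; equivalently, it is a maximal independent set of $G_r[X]$. We use the standard *packing bound*: an $r$-separated set in a ball of radius $R\ge r$ has at most $(4R/r)^d$ points.

We use four published results.

**Fact A** (Filtser–Solomon [7]). Every finite metric of constant doubling dimension has, for each constant $\gamma>0$, a $(1+\gamma)$-spanner of its complete graph with constant maximum degree and constant lightness.

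**Fact B** (Schneider–Wattenhofer [20]). In graphs of polynomially bounded independence with distinct identifiers in $[M]$, a maximal independent set can be computed deterministically in $O(\log^*M)$ rounds with $O(\log M)$-bit messages. This applies uniformly to all graphs $G_r[X]$, since an independent set within $j$ hops of a vertex has at most $(4j)^d$ points.

**Fact C** (Lenzen [15]). Consider a clique on $m$ vertices with bandwidth $O(\log m)$. If each vertex is the source and the destination of $O(m)$ messages of $O(\log m)$ bits, all messages can be delivered deterministically in $O(1)$ rounds.

**Fact D** (Erdős–Rado [6]). There is an absolute integer $a_0$ such that every colouring of the $h$-subsets of a set of size $\operatorname{tow}(a_0h)$ with $2^h$ colours has a monochromatic set of size $2h$.

**Lemma 1 (stretch).** Let $F$ be a $(1+\varepsilon/3)$-spanner of $G$, and let $H\subseteq G$. Suppose every edge $uv$ of $F$ satisfies one of the following:

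1. $\operatorname{dist}_H(u,v)\le(1+\varepsilon/3)|uv|$;
2. some edge $u'v'$ of $H$ has $|uu'|+|vv'|\le\varepsilon|uv|/9$.

Then $H$ is a $(1+\varepsilon)$-spanner of $G$.

*Proof.* We use induction on the length of an edge $xy$ of $G$. Take an $x$–$y$ path in $F$ of length at most $(1+\varepsilon/3)|xy|$. If an edge $uv$ of this path satisfies condition 2, then $|uu'|,|vv'|<|xy|$. By induction,
$$\operatorname{dist}_H(u,v)\le2|uu'|+|u'v'|+2|vv'|\le|uv|+3(|uu'|+|vv'|)\le(1+\varepsilon/3)|uv|.$$
So every edge of the path satisfies condition 1. Finally, $(1+\varepsilon/3)^2\le1+\varepsilon$. ∎

Write $\operatorname{mst}(Q)$ for the minimum spanning tree weight of the metric on $Q$.

**Lemma 2 (weight).** There are numbers $\ell_v\ge0$, depending only on $V$, with $\sum_v\ell_v\le2W$ and the following property. For $C\subseteq V$ and $\rho>0$, put
$$\mu(v)=|C\cap B(v,6\rho)|,\qquad\Phi=\sum_v\ell_v\,\mu(v).$$
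Then $\sum_{c\in C}\operatorname{mst}(B(c,2\rho))\le\Phi$. If $V$ has diameter at least $\rho$, then also $\rho|C|\le\Phi$.

*Proof.* Fix a tour of $V$ of length at most $2W$, and let $\ell_v$ be the length of its step leaving $v$. View the tour as a circle parametrized by length. Let $z(s)$ be the last vertex at or before position $s$, and let $A_c=\{s:|z(s)c|\le6\rho\}$. The measures of the sets $A_c$ sum to $\Phi$.

Let $x,y$ be consecutive members of $B(c,2\rho)$ on the tour. The arc of length $|xy|\le4\rho$ starting at $x$ ends no later than $y$ and lies in $A_c$. These arcs have disjoint interiors, so $A_c$ has measure at least $\operatorname{mst}(B(c,2\rho))$. If the diameter is at least $\rho$, then $A_c$ also contains an arc of length $\rho$ starting at $c$. ∎

## 3. Sparse covers in constant time

Put $\beta=1/32$. The first algorithm applies Luby-type steps [18] at geometrically increasing radii, a hierarchy also used in [8, 14].

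**Lemma 3.** For any $X\subseteq V$, one randomized LOCAL round computes a set $C$ that is always a $\beta$-cover of $X$ and satisfies $\mathbb E|C\cap B(v,2)|=O(1)$ for every $v\in V$. Here vertices initially know which of their neighbours lie in $X$.

*Proof.* Let $D=8^d$ and $\pi_k=3d\,2^Dk$. Choose a constant $k_0\ge6$ with $\sum_{k\ge k_0}2\pi_k2^{-k}\le1$.

Put $X_k=X$ whenever $X$ is $2^{-k}$-separated. For the remaining $k\ge k_0$, in decreasing order, obtain $X_k$ by running $\pi_k$ phases on $G_{2^{-k}}[X_{k+1}]$. Initially all vertices of this graph are undecided. In each phase:

* Every undecided vertex flips a fair coin.
* A vertex with heads whose undecided neighbours all have tails is *selected*, and those neighbours are *deleted*.

Let $X_k$ consist of the vertices not deleted, and output $C=X_{k_0}$.

*Covering.* Each $X_k$ is a $2^{-k}$-cover of $X_{k+1}$, and $\sum_{k\ge k_0}2^{-k}\le\beta$.

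*Locality.* A phase consists of two exchanges over distances at most $2^{-k}$. By the choice of $k_0$, the output of $x$ depends only on the data of vertices within distance 1. It therefore suffices for each $x\in X$ to send its neighbours one message. This contains its coins and, for each neighbour $y\in X$, the identifier of $y$ and $\lceil\log|xy|\rceil$. Coins are needed only for levels $k$ at which another point of $X$ is within $2^{-k}$ of $x$.

*Sparsity.* Fix $v$ and put $R_k=3-2^{1-k}$, so that $R_{k+1}=R_k+2^{-k}$. Call level $k$ *good* if $Y_k=X_k\cap B(v,R_k)$ is $2^{-k}$-separated. In that case $|Y_k|\le b_k:=(12\cdot2^k)^d$. All sufficiently large $k$ are good.

Condition on $X_{k+1}$, with level $k+1$ good. The closed neighbourhood at level $k$ of any $x\in X_{k+1}\cap B(v,R_k)$ lies in $Y_{k+1}$, so it has at most $D$ points. While $x$ is undecided, it is selected with probability at least $2^{-D}$ per phase. It thus remains undecided with probability at most $2^{-3dk}$.

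If no such $x$ remains undecided, level $k$ is good, because selected vertices are nonadjacent. Hence
$$\Pr[k+1\text{ good and }k\text{ bad}]\le b_{k+1}2^{-3dk}.$$
We have $C\cap B(v,2)\subseteq Y_k$ for every $k\ge k_0$. Considering the largest bad level, if there is one, gives
$$\mathbb E|C\cap B(v,2)|\le b_{k_0}+\sum_{k\ge k_0}b_{k+1}^2\,2^{-3dk}=O(1).\qquad∎$$

To shorten these messages, we first thin the point set.

**Lemma 4.** In $O(1)$ randomized CONGEST rounds one can compute a set $C$ that is always a $1/8$-cover of $V$ and satisfies $\mathbb E|C\cap B(v,2)|=O(1)$ for every $v$.

*Proof.* For $m\ge2$, define $\operatorname{Thin}(X,m)$ as follows. Put $\sigma=\beta/(1+\log m)$ and $b(x)=|X\cap B(x,\sigma)|$. Sample each $x\in X$ independently with probability $\min\{1,6\ln m/b(x)\}$. Output the sampled points, together with all points of $X$ that have no sampled point within distance $\beta$. This takes $O(1)$ rounds and always gives a $\beta$-cover of $X$.

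**Claim.** There is an integer-valued function $g(m)=O(\log^{d+1}m)$, with $g\ge2$, such that the following holds for $R\in\{6,7\}$. If $|X\cap B(v,R)|\le m$, then with probability at least $1-1/m$ the output has at most $g(m)$ points in $B(v,R-1)$.

To prove the claim, start at any $x\in X\cap B(v,R-1)$. While possible, move from the current point $y$ to a point $y'\in X\cap B(y,\sigma)$ with $b(y')>2b(y)$. After $\lceil\log m\rceil$ moves we would have a ball inside $B(v,R)$ containing more than $m$ points of $X$. So the walk stops earlier, at a point $y$ with $B(y,\sigma)\subseteq B(x,\beta)$.

Each of the $b(y)$ points of $X\cap B(y,\sigma)$ is sampled with probability at least $\min\{1,3\ln m/b(y)\}$. The probability that none is sampled is at most $m^{-3}$. By a union bound, with probability at least $1-m^{-2}$ all output points in $B(v,R-1)$ are sampled points.

Next, partition $X\cap B(v,R)$ into $O(\sigma^{-d})$ sets of diameter at most $\sigma$. Each contains at most $6\ln m$ sampled points in expectation. For a suitable $g$, a Chernoff bound shows that their total exceeds $g(m)$ with probability at most $m^{-2}$. Since $2m^{-2}\le1/m$, the claim follows.

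*The algorithm.* Let $m_1=g(n)$ and $m_2=g(m_1)$, so $m_2$ is at most polynomial in $\log\log n$.

1. Compute $V_1=\operatorname{Thin}(V,n)$ and $V_2=\operatorname{Thin}(V_1,m_1)$.
2. Let $Z$ consist of the points of $V_2$ that have no point of $V_2$ with a smaller identifier within distance $\beta/m_2$.
3. Each point of $Z$ draws a uniform name from $[\lceil\log n\rceil]$ and announces it. Run Lemma 3 on $Z$ with names in place of identifiers, obtaining $Z'$. A vertex affected by a name collision may answer arbitrarily.
4. Let $C$ be $Z'$ together with the points of $V_2$ that have no point of $Z'$ within distance $2\beta$.

The set $Z$ is always $(\beta/m_2)$-separated. A message in step 3 therefore lists $O(m_2^d)$ neighbours and $O(\log^2m_2)$ coins, and fits in $O(\log n)$ bits. Also, $C\subseteq V_2\subseteq V_1$, and $C$ is always a $4\beta$-cover of $V$.

*Sparsity.* Let $Z^*$ be the output of Lemma 3 on $Z$ with the same coins and the true identifiers. Fix $v$ and consider three events, in order:

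* $|V_1\cap B(v,6)|\le m_1$;
* $|V_2\cap B(v,5)|\le m_2$;
* the names in $Z\cap B(v,5)$ are distinct.

Suppose all three hold. Then $Z'$ and $Z^*$ agree on $B(v,3)$. From any $x\in V_2\cap B(v,2)$, repeatedly step to a point of $V_2$ with a smaller identifier within distance $\beta/m_2$. This reaches $Z$ in fewer than $m_2$ steps, so $x$ is within $2\beta$ of $Z^*$. Hence $C\cap B(v,2)=Z^*\cap B(v,2)$.

Splitting the other outcomes according to the first event that fails, we obtain
$$\mathbb E|C\cap B(v,2)|\le n\cdot\frac1n+m_1\cdot\frac1{m_1}+m_2\cdot\frac{m_2^2}{\log n}+\mathbb E|Z^*\cap B(v,2)|=O(1).\qquad∎$$

We now make sparsity certain, at the price of a random running time. The proof uses the guess-and-prune method of [13]. Tower-type tails of this kind appear for colourings in [11].

**Lemma 5.** A randomized CONGEST algorithm always computes a $1/8$-separated $1/4$-cover $N$ of $V$ within $O(\log^*n)$ rounds. For each constant $b$ there is $a>0$ such that, for all $v$ and $s$, the probability that some vertex of $B(v,b)$ has not decided its membership after $s$ rounds is at most $1/\operatorname{tow}(\lfloor as\rfloor)$.

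*Proof.* Take $C$ from Lemma 4. We compute a maximal independent set $N$ of $G_{1/8}[C]$. Initially the undecided vertices are those of $C$.

For stage $i=1,2,\dots$, let $M_i=\operatorname{tow}(2^i)$. Let $\tau_i=O(2^i)$ be the running time in Fact B for identifiers in $[M_i]$.

If $M_i<n^\kappa$, the undecided vertices draw independent uniform labels in $[M_i]$ and exchange them. They then run Fact B with these labels for $\tau_i$ rounds on the undecided subgraph. A vertex that cannot follow the protocol because of a collision falls silent and claims nothing. A vertex that claims membership, and has no neighbour claiming it, joins $N$. Its neighbours are excluded.

At the first stage with $M_i\ge n^\kappa$, run Fact B on the undecided subgraph with the true identifiers. The final set is always a maximal independent set. Stage $i$ ends by round $O(2^i)$, and the total time is $O(\log^*n)$.

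Suppose the labels within $\tau_i+3$ hops of an undecided vertex $x$ are distinct. Then all vertices within two hops of $x$ behave as in a valid execution on the subgraph induced by that $(\tau_i+3)$-hop ball. So $x$ or one of its neighbours joins $N$.

Let $J=|C\cap B(v,b+\tau_i+3)|$. Covering this ball by balls of radius 2 gives $\mathbb EJ=O(2^{id})$. The probability of a label collision among these vertices is at most
$$\mathbb E\min\{1,J^2/M_i\}\le\mathbb EJ/\sqrt{M_i},$$
which is at most $1/\operatorname{tow}(2^i-1)$ for large $i$. Without a collision, all of $B(v,b)$ is decided after stage $i$. The tail bound follows for sufficiently small $a$. ∎

## 4. Learning the metric of a clique

Constant-round algorithms for other problems on doubling metrics in the congested clique appear in [10]. We need a deterministic algorithm that learns all distances approximately.

**Lemma 6.** Let $Q\subseteq V$ have diameter at most 1, and suppose its members know $Q$. Fix $0<\gamma\le1$. In $O(1)$ deterministic CONGEST rounds, using only edges within $Q$, a designated member can learn a metric $\delta$ on $Q$ with
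$$|uv|\le\delta(u,v)\le(1+\gamma)|uv|.$$

*Proof.* Let $m=|Q|\ge2$, and rename the members $1,\dots,m$ in identifier order. Put $\theta=\gamma/3$ and $\Lambda=114/\theta$. A *scale* is a power of two in $[n^{-\kappa}/\Lambda,1]$. There are $O(\log n)$ scales.

*Step 1: an $r$-separated $3r$-cover $N_r$ of $Q$ for every scale $r$.* We maintain a partition of $Q$ into groups, with an $r$-separated subset of each group for each $r$. Start with singletons. Three times, merge up to $s=\lceil m^{1/3}\rceil$ consecutive groups at a time. This leaves one group.

Before each merge, every vertex broadcasts an $O(\log n)$-bit vector listing the scales at which it belongs to its group's subset. Fix a new group and a scale $r$. Let $U$ be the union of the at most $s$ old subsets. The new subset will be the maximal independent set of $G_r[U]$ that Fact B computes in $\tau=O(\log^*m)$ rounds.

To obtain it at once, each $u\in U$ sends its neighbour list in $G_r[U]$ to every $v\in U$ with $|uv|\le\tau r$. Each vertex can then simulate the $\tau$ rounds itself. By packing, a list has at most $4^ds$ entries, and a vertex sends and receives at most $(4\tau)^ds$ lists.

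Divide the scales into $O(\log n/\log m)$ batches of at most $\lceil\log m\rceil$ scales. For one batch, each vertex sends and receives
$$O(s^2\tau^d\log m)=O(m)$$
messages of $O(\log m)$ bits. Fact C delivers them in $O(1)$ rounds with bandwidth $O(\log m)$. All batches therefore run simultaneously with bandwidth $O(\log n)$. Each merge increases the covering radius by at most $r$, so we obtain the sets $N_r$.

*Step 2: a spanner.* As in net-tree spanners [9], let $S$ consist of the pairs $uv$ such that, for some scale $r$, we have $u,v\in N_r$ and $0<|uv|\le\Lambda r$.

Given distinct $x,y\in Q$, let $r$ be the largest power of two that is at most $\theta|xy|/54$. This is a scale. There are $u,v\in N_r$ with $|xu|+|yv|\le6r\le\theta|xy|/9$. They satisfy $0<|uv|\le108r/\theta+6r\le\Lambda r$, so $uv\in S$. By Lemma 1, applied to the complete graph on $Q$ with parameter $\theta$, the graph $S$ is a $(1+\theta)$-spanner.

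*Step 3: $|S|=O(m)$.* The sets $N_r$ need not be nested, so we compare them with nested nets. Order $Q$ by farthest-first traversal. Let $\lambda(x)$ be the distance from $x$ to its predecessors, with $\lambda=\infty$ for the first point. Then $P_r=\{x:\lambda(x)>r/2\}$ is an $(r/2)$-net of $Q$.

Mapping each $u\in N_r$ to a nearest $u'\in P_r$ is injective, since $N_r$ is $r$-separated. It thus suffices to count triples $(u',v',r)$ with $u',v'\in P_r$, $u'$ preceding $v'$, and $|u'v'|\le(\Lambda+1)r$. Such a triple satisfies
$$r/2<\lambda(v')\le(\Lambda+1)r.$$
Given $v'$, there are $O(1)$ choices of $r$, and then $O(1)$ choices of $u'$ by packing.

*Step 4: collection.* After the final membership vectors are broadcast, each vertex knows its edges in $S$. One endpoint of each edge reports it to the designated member, with its length rounded up to a power of $1+\theta$. There are $O(m)$ reports. Cut each into $O(\log n/\log m)$ pieces of $O(\log m)$ bits, and route them by parallel instances of Fact C.

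Let $\delta$ be the shortest-path metric of $S$ with the rounded lengths. The lemma follows from $(1+\theta)^2\le1+\gamma$. ∎

## 5. Proof of Theorem 1

Suppose a $1/8$-separated $1/4$-cover $N$ of $V$ is given. We construct the spanner in $O(1)$ deterministic rounds.

**Short edges.** For $c\in N$, put $Q_c=B(c,1/2)$. Each vertex lies in $O(1)$ of these cliques and announces which. All cliques can therefore run Lemma 6 simultaneously, with $\gamma=\varepsilon/9$. Each centre $c$ learns a metric $\delta_c$.

This metric has doubling dimension at most $4d$. Indeed, an $(R/2)$-net of a $\delta_c$-ball of radius $R$ is $(R/4)$-separated in the true metric, so it has at most $16^d$ points.

The centre applies Fact A to $\delta_c$ with stretch $1+\varepsilon/9$, and tells each member its $O(1)$ edges. In the true metric this spanner $S_c$ has stretch at most $(1+\varepsilon/9)^2\le1+\varepsilon/3$ and weight $O(\operatorname{mst}(Q_c))$. We output all the $S_c$.

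**Long edges.** Put $\eta=\varepsilon/144$. Each centre also chooses an $\eta$-net of $(Q_c,\delta_c)$, which has $O(1)$ points, and informs them. The union $P$ of these nets is an $\eta$-cover of $V$. It has $O(|N|)$ points, and $O(1)$ points in any ball of radius 2.

The points of $P$ announce themselves. Each vertex joins the cluster of a nearest point of $P$ and announces its choice. For every two clusters joined by an edge of $G$ longer than $1/4$, we output the lexicographically first such edge.

To find these edges, each vertex reports to its cluster's point of $P$ its first such edge into each of the $O(1)$ nearby clusters. That point takes the minima and informs the relevant members. Both clusters select the same edge.

**Guarantees.** Every vertex has degree $O(1)$.

An edge $uv$ with $|uv|\le1/4$ lies in some $Q_c$, so it satisfies condition 1 of Lemma 1. For a longer edge, the selected edge $u'v'$ between the same clusters has $|uu'|+|vv'|\le4\eta\le\varepsilon|uv|/9$. Lemma 1 with $F=G$ gives stretch $1+\varepsilon$.

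Apply Lemma 2 with $C=N$ and $\rho=1/4$. By packing, $\Phi=O(W)$, so the $S_c$ have total weight $O(W)$. If any long edge exists, then $|N|=O(W)$, and the $O(|N|)$ selected edges also have weight $O(W)$.

**Time.** For the deterministic version, let $N$ be a $1/4$-net computed by Fact B.

For the randomized version, use Lemma 5. Let $b$ be the constant number of rounds in the construction above. A vertex starts the construction as soon as it has decided and announced its membership in $N$. It executes each subsequent round once it has all its neighbours' messages, possibly empty, from the preceding round. Thus $v$ halts $O(1)$ rounds after all of $B(v,b)$ has decided. Lemma 5 gives properties 2 and 3, after decreasing $a$. ∎

## 6. Proof of Theorem 2

**Lemma 7.** Let $\rho\le1/4$ be a power of two, $C$ a $\rho$-cover of $V$, and $F$ a $(1+\varepsilon/3)$-spanner of $G$. Define $\mu$ and $\Phi$ as in Lemma 2. Given $C$ and $F$, five deterministic LOCAL rounds compute a $(1+\varepsilon)$-spanner $H_0\cup H_1$ such that:

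* $H_0$ has weight $O(\Phi)$ and degree $O(\mu(v))$ at each $v$;
* $H_1\subseteq F$ has weight $O(\Phi/\rho)$ and degree $O(\mu(v)\log(1/\rho))$ at each $v$.

*Proof.* For $c\in C$, let $Q_c=B(c,2\rho)$, a clique of $G$. Let $H_0$ be the union of the $(1+\varepsilon/3)$-spanners of these cliques given by Fact A. Its bounds follow from Fact A and Lemma 2.

Put $\alpha=\varepsilon/36$. For $r\in\{\rho,2\rho,\dots,1/2\}$, an *$r$-arc* is an ordered pair $(u,v)$ with $uv\in F$ and $r<|uv|\le2r$. Its *tail* is $u$ and its *head* is $v$. We filter arcs at both ends, in the spirit of the Yao–Yao graph.

1. Each $c\in C$ chooses an $\alpha\rho$-net $P_c$ of $Q_c$. For each $p\in P_c$ and each $r$, it considers the $r$-arcs with tail in $B(p,\alpha\rho)$. It *proposes* a maximal set of them whose heads are pairwise more than $\alpha r$ apart.
2. For each $r$, each vertex $v$ considers the proposed $r$-arcs with head $v$. It *accepts* a maximal set of them whose tails are pairwise more than $\alpha r$ apart.

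The accepted arcs form $H_1$. Two rounds collect the needed data, two deliver the proposals and $H_0$, and one informs the tails. The separation tests need only edge lengths, since nonadjacent vertices are more than 1 apart.

*Stretch.* An edge of $F$ of length at most $\rho$ lies in some $Q_c$. For an $r$-arc $(u,v)$, choose $c$ and $p\in P_c$ with $|up|\le\alpha\rho$. Some proposed $r$-arc $(u_1,v')$ has $|uu_1|\le2\alpha\rho$ and $|vv'|\le\alpha r$. Some accepted arc $(u',v')$ has $|u_1u'|\le\alpha r$. Hence
$$|uu'|+|vv'|\le4\alpha r\le\varepsilon|uv|/9,$$
and Lemma 1 applies.

*Degree.* By packing, each triple $(c,p,r)$ produces $O(1)$ proposals, and each head accepts $O(1)$ arcs for each $r$. A vertex $u$ lies in $B(p,\alpha\rho)$ for at most $4^d\mu(u)$ pairs $(c,p)$. There are $\log(1/\rho)$ values of $r$, and $\mu\ge1$. This gives the degree bound.

*Weight.* The values of $r$ sum to less than 1, so $H_1$ has weight $O(\sum_c|P_c|)$. Shortcutting a tour of $Q_c$ shows that $|P_c|\le1+2\operatorname{mst}(Q_c)/(\alpha\rho)$. If $H_1$ is nonempty, the diameter exceeds $\rho$, and Lemma 2 gives $\sum_c|P_c|=O(\Phi/\rho)$. ∎

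**Part (a).** Put $T'=T-9\ge6$, and let $\tau=O(\log^*n)$ be the running time in Fact B. Let $1/\rho$ be the least power of two that is at least $\max\{4,\tau/T'\}$. Then $1/\rho=O(K)$.

Vertices within $1/\rho$ hops in $G_\rho[V]$ are adjacent in $G$. Hence $T'$ rounds on $G$ simulate $\tau$ rounds on $G_\rho[V]$, and compute a $\rho$-net $N$. This speed-up at small radii is also used in [14].

Apply Lemma 7 with $C=N$ and $F=G$. Since $\mu\le24^d$, we have $\Phi=O(W)$. The maximum degree is $O(\log K)$ and the lightness is $O(K)$. The total time is $T'+5=T-4$.

**Part (b).** While computing $N$, use Lemma 3 to compute a random cover of $V$. Apply Lemma 7 to this cover, with radius $1/4$, input spanner $G$ and parameter $\varepsilon/3$. After six rounds we have a $(1+\varepsilon/3)$-spanner $F$.

For this cover, $\mathbb E\mu(v)=O(1)$ for every $v$. The numbers $\ell_v$ are not random, so $\mathbb E\Phi=O(W)$. Thus $F$ has expected weight $O(W)$ and expected degree $O(1)$ at every vertex.

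Now apply Lemma 7 to $N$, $\rho$ and this $F$. The bounds of (a) hold for every outcome. Moreover, $H_0$ has constant degree and lightness, and $H_1\subseteq F$. This proves (b), again in $T-4$ rounds.

**Part (c).** We first build a constant-degree spanner $Y$. We use the Yao and sink constructions [21, 1, 17], expressed in terms of distances alone. Put $t=1+\varepsilon/9$.

For a set $S$ of neighbours of $u$, define $\operatorname{Sel}(u,S)$ by scanning $S$ in order of increasing distance from $u$. Keep $v$ unless an already kept $w$ *serves* it, meaning that
$$|uw|+t|wv|\le t|uv|.\tag{1}$$
Inequality (1) implies $|wv|<|uv|\le1$, so it can be tested from edge lengths.

Let $e_w,e_v$ be the unit vectors from $u$ towards $w,v$. When $|uw|\le|uv|$, the triangle inequality gives
$$|wv|\le|uv|-|uw|+|uw|\,\|e_w-e_v\|.$$
The directions of kept points are therefore $(1-1/t)$-separated. So at most $D=O(1)$ points are kept.

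Draw arcs from each $u$ to the points selected from its whole neighbourhood. By (1) and induction on length, their underlying edges form a $t$-spanner.

Define $\operatorname{Tree}(u,S)$ recursively. Join $u$ to each $w\in\operatorname{Sel}(u,S)$. Assign every other point of $S$ to a kept point that serves it, and attach $\operatorname{Tree}(w,S_w)$, where $S_w$ is the set assigned to $w$. This tree is a subgraph of $G$ with degree at most $D+1$. By (1) and induction, it joins $u$ to each $v\in S$ by a path of length at most $t|uv|$.

Let $Y$ be the union over $u$ of $\operatorname{Tree}(u,\text{in-neighbours of }u)$. It is a $t^2$-spanner. Each vertex lies in at most $D+1$ trees, so $Y$ has degree at most $(D+1)^2$. It is computed in three rounds, in parallel with (a) or (b).

Let $H$ be the output of (a) or (b) with parameter $\varepsilon/3$. Replace each edge $uv$ of $H$ by a path in $Y$ of length at most $t^2|uv|\le2$. Every vertex of this path is within distance 1 of $u$ or $v$, hence within two hops of $u$. Four more rounds suffice to choose the paths and inform their vertices.

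The result is a subgraph of $Y$, so it has constant degree. Its weight is at most twice that of $H$, and its stretch is at most $t^2(1+\varepsilon/3)\le1+\varepsilon$. ∎

## 7. Proof of Theorem 3

We use the Ramsey method of [19, 2]. Part (b) is analogous to the dominating-set trade-off of Lenzen and Wattenhofer [16].

For an integer $k\ge2$, consider two inputs $p_1,\dots,p_n$:

* the *snowflake*: $p_i=i/k$ in $(\mathbb R,\sqrt{|x-y|})$, a space of doubling dimension 2;
* the *ladder*: $p_i=(i/k,\,(i\bmod2)/2)$ in the Euclidean plane.

In both, $G$ is connected and $|p_ip_j|$ depends only on $|i-j|$. Adjacent points have $|i-j|\le k$, and points at distance at most $t$ have $|i-j|\le t^2k$.

### Uniform blocks

Put $w=(T+\lceil t^2\rceil)k$, $h=2w+1$ and $R=\operatorname{tow}(a_0h)$.

Record the outcome at $p_i$ after $T$ rounds either as "not halted" or as the set of offsets $j$ for which it outputs $p_ip_{i+j}$. There are at most $2^{2k}+1\le2^h$ outcomes. For $w<i\le n-w$, the outcome is a function of the identifiers and random strings of $p_{i-w},\dots,p_{i+w}$. This function does not depend on $i$.

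A *block* consists of $4w+1$ consecutive points, and its *core* is the middle $2w+1$. The block is *uniform* if all its core vertices have the same outcome. This event depends only on the identifiers and random strings in the block.

**Claim 1.** Any $R$ identifiers contain $4w+1$ that, placed in increasing order on a block, make it uniform with probability at least $2^{-R}$.

*Proof.* Give each identifier an independent random string. Colour each $h$-subset by the outcome it produces when placed in increasing order. For every choice of strings, Fact D gives a monochromatic subset of size $4w+1\le2h$. There are at most $2^R$ subsets, so some fixed one is monochromatic with probability at least $2^{-R}$. ∎

Put $q=\lfloor t^4\rfloor+1$.

**Claim 2.** Suppose the final output is a $t$-spanner, and a block is uniform with its core halted. In the snowflake, each core vertex has degree at least $\log_qk$. In the ladder, each core vertex has an edge of length at least $1/2$.

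*Proof.* Let $A$ be the common set of offsets and $p_x$ the middle point of the block. If $p_xp_{x+j}$ is an edge of $G$, the spanner joins its ends by a path of length at most $t|p_xp_{x+j}|\le t$. This path stays in the core. Its steps $s_1,s_2,\dots$ therefore belong to $A$, and they sum to $j$.

In the ladder, take $j=1$. Some step is odd, and every edge with an odd offset has length at least $1/2$.

In the snowflake, take any $1\le j\le k$. We have $\sum_i\sqrt{|s_i|}\le t\sqrt j$. Thus $s^*=\max_i|s_i|$ satisfies $s^*\le t^2j$, and also
$$j\le\sum_i|s_i|\le\sqrt{s^*}\sum_i\sqrt{|s_i|}\le t\sqrt{s^*j}.$$
So $A$ has an element with absolute value in $[j/t^2,\,t^2j]$. For the values $j=1,q,q^2,\dots$ up to $k$, these intervals are disjoint. Hence $|A|\ge\log_qk$. ∎

### Parts (a) and (b)

Choose
$$a\le\min\left\{\frac1{12a_0\lceil t^2\rceil},\ \frac1{\log q}\right\},$$
and let $k$ be as in the theorem. Since $h\le6\lceil t^2\rceil Tk$, we have $a_0h\le\frac12\log^*n$. The assumption $k\ge2$ forces $\log^*n\ge24$, so $a_0h\le\log^*n-3$. Consequently $4w+1\le R\le\log\log n$.

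Apply Claim 1 repeatedly to the unused identifiers, filling disjoint blocks, until fewer than $R$ identifiers remain. Assign the rest arbitrarily. The blocks contain at least $n/2$ points, so there are at least $n/(2\log n)$ blocks. Each is uniform with probability at least $1/\log n$, independently of the others.

The probability that no block is uniform is at most $e^{-n/(2\log^2n)}$. Claim 2 for the snowflake proves (a).

For a deterministic algorithm, an event of positive probability is certain, so all the blocks are uniform. Their cores contain at least $n/4$ vertices. In the ladder, Claim 2 shows that the output has weight at least $n/16$. The two horizontal paths and one connecting edge give $W\le2n/k+1\le3n/k$. This proves (b).

### Part (c)

Use the snowflake with $k=q^{\Delta+1}$ and $T=s$. Then $h=O(s)$, with a constant depending only on $t$ and $\Delta$. If $n\ge R$, Claim 1 provides a block that is uniform with probability at least $2^{-R}=1/\operatorname{tow}(a_0h+1)$.

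By Claim 2, a uniform block with a halted core would have degree greater than $\Delta$. So whenever the block is uniform, its middle vertex has not halted after $s$ rounds. Choosing $b$ with $a_0h+1\le bs$ proves (c). ∎
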